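\documentclass[draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A Counting Proof of the Feedback Capacity\\ of the Trapdoor Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Permuter, Cuff, Van Roy and Weissman that the trapdoor channel with feedback has capacity $\log\phi$, where $\phi$ is the golden ratio. The converse sorts output sequences by whether their last two symbols agree, and the Fibonacci recursion follows at once. No information measure, dynamic program or optimization is needed. The proof also gives the strong converse and determines the optimal code size up to a constant factor.
\end{abstract}

\section{Introduction}

The trapdoor channel, proposed by Blackwell in 1961 \cite{Blackwell} and familiar from Ash's textbook \cite{Ash}, is a box that stores one ball marked 0 or 1. At each use the sender adds a second ball. One of the two, chosen by a fair coin, drops out to the receiver, and the other is stored for the next use.

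Without feedback, the zero-error capacity is $1/2$ bit per use \cite{AK,ACZ}, and only bounds are known for the Shannon capacity \cite{HSPKS}. With feedback, Permuter, Cuff, Van Roy and Weissman \cite{PCVW} proved that the capacity is $\log\phi$, where $\phi=(1+\sqrt5)/2$. They also found a simple zero-error scheme that achieves it.

The difficulty lies in the converse. In \cite{PCVW}, the capacity is expressed through directed information and recast as an average-reward dynamic program with a continuous state space. A solution of the Bellman equation is then conjectured and verified. Sabag, Permuter and Pfister \cite{SPP} gave a simpler converse, which is the simplest we know in the literature. It starts from the same capacity formula, derives a general single-letter bound in terms of an auxiliary graph on the outputs (a $Q$-graph), and maximizes that bound over input distributions for a suitable graph. The duality bound of Huleihel, Sabag, Aharoni and Permuter \cite{HSAP} offers another general route, in which one chooses a test distribution on a $Q$-graph and solves a finite Bellman equation. Recently, Chen and Sakai \cite{CS} used a potential function to find the order of the capacity when the box stores many balls.

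In this paper we bound the probability of correct decoding directly. The only property of the channel that the converse uses is that \emph{two consecutive outputs cannot differ unless one of them was decided by a coin toss}. A change in the output therefore takes one of two forms, $01$ or $10$, and costs a factor of $1/2$ in likelihood. The two factors cancel, and what remains is the Fibonacci recursion.

Two ingredients are borrowed. The first is the standard bound on the probability of correct decoding by a sum of maximum likelihoods. The logarithm of this sum is Sibson's information of order infinity \cite{Sibson}, also called maximal leakage \cite{IWK}, and the bound is the limiting case of Arimoto's converse \cite{Arimoto,PV}. The second is the coding scheme of \cite{PCVW}, which we restate in terms of segments. Both are proved below. What is new, to our knowledge, is that this crude bound is tight for the trapdoor channel with feedback, and that it can be evaluated in a few lines.

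Section \ref{s_model} sets up the model and Section \ref{s_main} states the results. The converse is proved in Section \ref{s_converse} and achievability in Section \ref{s_scheme}. Section \ref{s_conclusion} closes with two directions for further work.

\section{Channel Model and Preliminaries}\label{s_model}

We write $y^t=(y_1,\dots,y_t)$, with $y^0$ the empty sequence. Logarithms are in base 2, and $\oplus$ is addition modulo 2.

\subsection{The Channel}

At time $t$, let $s_{t-1}$ be the stored ball (the state), $x_t$ the input and $y_t$ the output. All three lie in $\{0,1\}$. Whatever the message and the past, a channel use is of one of two kinds:
\begin{align}
\text{\emph{matched}, } x_t=s_{t-1}:&\qquad y_t=s_t=s_{t-1}; \label{e_matched}\\
\text{\emph{mixed}, } x_t\neq s_{t-1}:&\qquad y_t \text{ is a fair coin toss, and } s_t\neq y_t. \label{e_mixed}
\end{align}
In both cases $s_t=s_{t-1}\oplus x_t\oplus y_t$. As in \cite{PCVW}, the initial state $s_0$ is known at both ends, so feedback lets the encoder track the state. This assumption is removed in Section \ref{s_remarks}.

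\subsection{Codes and Capacity}

An $(N,M)$ \emph{feedback code} has $M$ equiprobable messages $m$, encoding functions $x_t(m,y^{t-1})$ for $1\le t\le N$, and a decoder $\hat m(y^N)$. Let $p(y^t|m)$ be the probability that the first $t$ outputs are $y^t$ when $m$ is sent, with $p(y^0|m)=1$. The average error probability $P_e$ is given by
\begin{equation}\label{e_pe}
M(1-P_e)=\sum_{y^N}p\bigl(y^N\big|\hat m(y^N)\bigr).
\end{equation}
A rate $R$ is achievable if there are $(N,\lceil 2^{NR}\rceil)$ feedback codes with $P_e\to0$ as $N\to\infty$. The feedback capacity $C_{FB}$ is the supremum of the achievable rates.

Define the Fibonacci numbers by $f_0=f_1=1$ and $f_t=f_{t-1}+f_{t-2}$. Since $\phi^2=\phi+1$, induction gives
\begin{equation}\label{e_fib}
\phi^{t-1}\le f_t\le\phi^t .
\end{equation}

\section{Main Results}\label{s_main}

\begin{theorem}\label{t_main}
For either initial state and every $N\ge1$:
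\begin{itemize}
\item[(a)] every $(N,M)$ feedback code satisfies $M(1-P_e)\le f_{N+1}$;
\item[(b)] there is an explicit $(N,f_N)$ feedback code with $P_e=0$.
\end{itemize}
\end{theorem}

Together with (\ref{e_fib}), the theorem has the following consequences.
\begin{itemize}
\item \emph{Capacity.} By (b), every rate $R<\log\phi$ is achieved with zero error for all large $N$. By (a), codes of rate $R>\log\phi$ have $1-P_e\le\phi^{N+1}2^{-NR}\to0$. Hence
\begin{equation}
C_{FB}=\log\frac{1+\sqrt5}{2},
\end{equation}
and the scheme in (b) achieves capacity. This is the main theorem of \cite{PCVW}.

\item \emph{Strong converse.} Above capacity the error probability tends to one, exponentially fast.

\item \emph{Finite blocklength.} For $0\le\epsilon<1$, the largest $M$ for which some $(N,M)$ feedback code has $P_e\le\epsilon$ lies between $f_N$ and $f_{N+1}/(1-\epsilon)$. For fixed $\epsilon$, its logarithm is thus $N\log\phi+O(1)$.
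\end{itemize}

The paper \cite{PCVW} also develops a capacity formula and a dynamic program for a general class of unifilar channels. We neither use nor reprove that theory.

\section{The Converse}\label{s_converse}

This section proves Theorem \ref{t_main}(a). Fix any $(N,M)$ feedback code.

\begin{lemma}\label{l_half}
If $2\le t\le N$ and $y_t\ne y_{t-1}$, then $p(y^t|m)\le\frac12\,p(y^{t-2}|m)$ for every message $m$.
\end{lemma}

\begin{proof}
We may assume that $p(y^t|m)>0$. Then $m$ and $y^t$ determine all inputs and states up to time $t$, and
\[
p(y^t|m)=p(y^{t-2}|m)\;p(y_{t-1}|x_{t-1},s_{t-2})\;p(y_t|x_t,s_{t-1}).
\]
If uses $t-1$ and $t$ were both matched, (\ref{e_matched}) would give $y_t=s_{t-1}=y_{t-1}$. So one of them is mixed, and by (\ref{e_mixed}) its factor equals $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}(a)]
For $0\le t\le N$, let
\begin{equation}
V_t=\sum_{y^t}\max_m p(y^t|m).
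\end{equation}
For $t\ge2$, split the sum into two parts.
\begin{itemize}
\item \emph{Terms with $y_t=y_{t-1}$.} Each $y^{t-1}$ has one such extension, and $p(y^t|m)\le p(y^{t-1}|m)$. These terms add up to at most $V_{t-1}$.
\item \emph{Terms with $y_t\ne y_{t-1}$.} Each $y^{t-2}$ has two such extensions, by $01$ and by $10$. By Lemma \ref{l_half}, these terms add up to at most $2\cdot\frac12V_{t-2}$.
\end{itemize}
Therefore
\begin{equation}\label{e_rec}
V_t\le V_{t-1}+V_{t-2}.
\end{equation}
Since $V_0=1=f_1$ and $V_1\le2=f_2$, induction gives $V_N\le f_{N+1}$. By (\ref{e_pe}), $M(1-P_e)\le V_N$.
\end{proof}

\section{A Capacity-Achieving Scheme}\label{s_scheme}

This section proves Theorem \ref{t_main}(b). The scheme is that of \cite{PCVW}, arranged so that the decoder makes the same case distinction as the converse.

\subsection{Encoding and Decoding}

\emph{Messages.} A message is a way of cutting the times $1,\dots,N$ into consecutive segments of length one (\emph{short}) or two (\emph{long}). Sorting by the length of the last segment shows that there are $f_N$ messages.

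\emph{Encoding.} In a short segment the encoder makes one matched use. In a long segment it makes a mixed use and then a matched use. It can do so because it always knows the state.

\emph{Decoding.} Start at $t=N$. If $t=1$ or $y_t=y_{t-1}$, declare that the segment ending at $t$ is short. Otherwise declare it long. Subtract the declared length from $t$, and repeat until $t=0$.

\begin{proof}[Proof of Theorem \ref{t_main}(b)]
It suffices to show that the decoder classifies correctly a segment that ends at time $t$. If $t=1$, the segment must be short. Let $t\ge2$. Every segment ends with a matched use, so $y_t=s_{t-1}$ by (\ref{e_matched}).

If the segment is short, use $t-1$ ends the previous segment and is matched, so $s_{t-1}=y_{t-1}$. If the segment is long, use $t-1$ is mixed, so $s_{t-1}\ne y_{t-1}$ by (\ref{e_mixed}). Thus $y_t=y_{t-1}$ exactly when the segment is short.
\end{proof}

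\emph{Example.} Let $s_0=0$ and $N=7$, and let the message be (long, short, long, long). One possible run has inputs $10\,|\,0\,|\,11\,|\,01$ and outputs $10\,|\,0\,|\,01\,|\,01$. Reading $1000101$ from the right, the decoder finds $y_7\ne y_6$, $y_5\ne y_4$, $y_3=y_2$ and $y_2\ne y_1$, which restores the cuts.

\subsection{Remarks}\label{s_remarks}

\emph{Relation to the original scheme.} Write $0$ for a matched use and $1$ for a mixed use. The segments become $0$ and $10$, and the messages become the binary words that end in $0$ and avoid $11$. These are the action sequences of \cite{PCVW}.

\emph{Unknown initial state.} The capacity is the same if neither end knows $s_0$. The converse holds for each value of $s_0$, so it still applies. For achievability, first send $L=\lceil\sqrt N\rceil$ zeros. Under input $0$, state $0$ persists, while state $1$ survives each use with probability $1/2$. Now run the scheme for $N$ uses as if the state were $0$. The error probability is at most $2^{-L}$ for every message and either $s_0$, and the rate $(\log f_N)/(N+L)$ tends to $\log\phi$.

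\emph{Randomized codes.} Part (a) remains true if the encoder and decoder use private or shared randomness, since it holds for each value of that randomness.

\section{Conclusion and Further Work}\label{s_conclusion}

Both halves of the capacity theorem come from one comparison of adjacent outputs. A repeated output accounts for one channel use, and a changed output accounts for two uses and a coin toss. The converse shows that no code does essentially better than this accounting, and the scheme realizes it. Two directions remain open to this method.
\begin{itemize}
\item \emph{Biased trapdoors.} In the chemical channel of \cite{PCVW07} the coin may be biased. If its likelier side has probability $q$, then Lemma \ref{l_half} holds with $q$ in place of $1/2$, and (\ref{e_rec}) becomes $V_t\le V_{t-1}+2qV_{t-2}$. This gives $C_{FB}\le\log\frac{1+\sqrt{1+8q}}{2}$. We do not claim that this bound is tight for $1/2<q<1$.
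\item \emph{Other channels.} It would be useful to know for which finite-state channels the sum of maximum likelihoods grows at exactly the rate of the feedback capacity.
\end{itemize}

\end{document}
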